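\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\CoCone}{\operatorname{CoCone}}
\newcommand{\sil}{\operatorname{silt}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\md}{\operatorname{\mathsf{mod}}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\B}{\mathcal B}
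\newcommand{\oB}{\overline{\B}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\s}{\mathcal S}
\newcommand{\Z}{\mathcal Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\ul}{\underline}
\newcommand{\dra}[1]{\overset{#1}{\dashrightarrow}}

\begin{document}

\title[Necessary and sufficient conditions for silting reduction]{Necessary and sufficient conditions for silting reduction in extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W$ be an arbitrary presilting subcategory of an extriangulated category $\B$, and let $\Z={}^\perp\W\cap\W^\perp$. We prove that the subfactor category $\Z/[\W]$ always embeds fully faithfully into the localization $\B/(\thick\W)$. We give necessary and sufficient conditions for the localization to carry a compatible extriangulated structure, for the embedding to be an equivalence, and for it to be a triangle equivalence. The last one is the cotorsion pair condition of Liu, Zhou, Zhou and Zhu. We also prove, with no approximation hypothesis, that the poset of silting subcategories containing $\W$ is either empty or isomorphic to the poset of silting subcategories of $\Z/[\W]$. An example shows that this bijection can hold when the localization is not extriangulated.
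\end{abstract}
\keywords{extriangulated categories; silting reduction; localization; calculus of fractions}
\subjclass[2020]{18G80; 18E35; 16E35}
\maketitle

\section{Introduction}

Silting theory began with the work of Keller and Vossieck \cite{KV}, and reduction is one of its basic tools. It identifies the silting subcategories that contain a given presilting subcategory $\W$ with the silting subcategories of a smaller category. For triangulated categories it is due to Aihara--Iyama \cite{AI} and Iyama--Yang \cite{IY}. The latter realized the Verdier quotient by $\thick\W$ as a subfactor category, under finiteness conditions on $\W$.

Adachi and Tsukamoto \cite{AT} extended silting theory to the extriangulated categories of Nakaoka and Palu \cite{NP}. For a presilting subcategory $\W$ of such a category $\B$, put $\Z={}^\perp\W\cap\W^\perp$. Let $L:\B\to\B/(\thick\W)$ be the Gabriel--Zisman localization at the inflations with cone in $\thick\W$ and the deflations with cocone in $\thick\W$. It induces a functor
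$$F:\Z/[\W]\longrightarrow\B/(\thick\W).$$
Liu, Zhou, Zhou and Zhu \cite[Theorem 1.2]{LZZZ} proved that $F$ is a triangle equivalence, and that it induces a bijection of silting subcategories. They assume that $\B$ is Hom-finite and Krull--Schmidt, has enough projectives and injectives and satisfies (WIC), and that the following holds (see Section 2 for the notation).
\begin{description}
\item[(CP)] $(\W^\vee,\W^\perp)$ and $({}^\perp\W,\W^\wedge)$ are cotorsion pairs in $\B$.
\end{description}
B{\o}rve \cite{B} obtained the equivalence and the bijection under a weaker condition (gCP), stated in terms of generalized twin cotorsion pairs, when $\B$ has enough projectives or enough injectives. In a $0$-Auslander category his condition amounts to the existence of Bongartz completions. Related results are the localization theorem of Liu and Zhou \cite{LZ} and the reduction of silting intervals by Pan and Zhu \cite{PZ}.

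These reduction theorems give sufficient conditions, and each of them depends on the existence of approximations. In this paper we determine what is true without approximations, and which hypotheses are needed for the rest.

Throughout, $\B$ is a skeletally small extriangulated category, with no further assumption. Besides (CP) we consider two conditions on $\W$.
\begin{description}
\item[(AP)] Every $X\in\B$ admits $\EE$-triangles $X\to X^+\to U\dashrightarrow$ and $V\to X^-\to X\dashrightarrow$ with $X^+\in\W^\perp$, $U\in\W^\vee$, $X^-\in{}^\perp\W$ and $V\in\W^\wedge$.
\item[(EF)] Let $X\in\B$, $U\in\W^\vee$ and $V\in\W^\wedge$. Each element of $\EE^2(U,X)$ is annihilated by some inflation $X\to X'$ with cone in $\W^\vee$. Each element of $\EE^2(X,V)$ is annihilated by some deflation $X'\to X$ with cocone in $\W^\wedge$.
\end{description}
Condition (AP) keeps one half of each cotorsion pair in (CP); a weakening of this kind is B{\o}rve's idea. We have (CP)$\Rightarrow$(AP)$\Rightarrow$(EF). Condition (EF) holds for every $\W$ if $\B$ is triangulated or hereditary.

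Call an extriangulated structure on $\B/(\thick\W)$ \emph{compatible} if $L$ is exact and every extension is annihilated both by pulling back along some deflation of $\B$ and by pushing out along some inflation of $\B$. If $\B$ has enough projectives and injectives, this just says that $L$ is exact and preserves projectives and injectives. Our main result is the following.

\begin{thm}[Theorems \ref{thm:loc}, \ref{thm:ext} and \ref{thm:CP}]\label{main1}
Let $\W$ be any presilting subcategory of $\B$.
\begin{itemize}
\item[\rm(1)] $\B/(\thick\W)$ is additive, the kernel of $L$ is $\thick\W$, and $F$ is fully faithful.
\item[\rm(2)] $\B/(\thick\W)$ has a compatible extriangulated structure if and only if {\rm(EF)} holds.
\item[\rm(3)] $F$ is an equivalence if and only if {\rm(AP)} holds. It is then an equivalence of extriangulated categories.
\item[\rm(4)] $F$ is an equivalence and the extriangulated category $\Z/[\W]$ is triangulated if and only if {\rm(CP)} holds.
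\end{itemize}
\end{thm}

In particular, the localization of a $0$-Auslander category at any presilting subcategory is $0$-Auslander (Corollary \ref{cor:0Aus}). In \cite{B} this is proved in the presence of Bongartz completions.

The reduction of silting subcategories needs none of the three conditions, provided that one works in the subfactor category. Write $\sil\B$ for the poset of silting subcategories and $\sil_\W\B$ for the subposet of those containing $\W$.

\begin{thm}[Theorem \ref{thm:bij}]\label{main2}
Let $\W$ be any presilting subcategory of $\B$. If $\sil_\W\B\neq\emptyset$, or if $\W$ satisfies {\rm(AP)}, then $\s\mapsto\s/[\W]$ is an isomorphism of posets
$$\sil_\W\B\xrightarrow{\ \sim\ }\sil(\Z/[\W]).$$
\end{thm}

With the localization in place of $\Z/[\W]$, the bijection forces the approximation conditions. For example, if the localization in Theorem \ref{main1}(2) is triangulated and has a silting subcategory, then the bijection holds exactly when (CP) does (Theorem \ref{thm:siltL}).

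One might hope that $\B/(\thick\W)$ is always extriangulated with $L$ exact. This fails even for a direct summand of a tilting module over an algebra of global dimension two (Example \ref{ex1}). We do not characterize the existence of structures that make $L$ exact but are not compatible; such structures do occur (Example \ref{ex3}).

For triangulated $\B$ one has Verdier's calculus of fractions, and the full faithfulness of $F$ goes back to \cite{IY}. In general we use a left calculus followed by a right calculus, so that morphisms become zigzags of length three. This is modelled on the three-arrow calculus of a model category \cite{DHKS} and on Hovey twin cotorsion pairs \cite{NP}, although here cofibrant and fibrant replacements need not exist. We define extensions by a colimit in the manner of Nakaoka--Ogawa--Sakai \cite{NOS}, but we do not assume the two-sided calculus that their theorem requires.

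Section 2 collects preliminaries. In Section 3 we compute the localization and prove Theorem \ref{main2}. In Section 4 we construct the extriangulated structure and finish the proof of Theorem \ref{main1}. Section 5 contains examples and an application to tilting modules.

\section{Preliminaries}

\subsection{Extriangulated categories}

We refer to \cite{NP} for the axioms of $(\B,\EE,\mathfrak s)$. Every statement below has a dual, which we use freely.

\begin{lem}[{(ET4) and \cite[Proposition 3.15]{NP}}]\label{lem:diag}
Consider the following diagrams.
$$\xymatrix@C=0.8cm@R0.6cm{
A\ar[r]^x\ar@{=}[d]&B\ar[r]^y\ar[d]^b&C\ar[d]^c\ar@{-->}[r]^\delta&\\
A\ar[r]&B'\ar[r]\ar[d]&C'\ar[d]\ar@{-->}[r]^{\delta'}&\\
&D\ar@{=}[r]\ar@{-->}[d]^\theta&D\ar@{-->}[d]^{y_*\theta}\\
&&}
\qquad
\xymatrix@C=0.8cm@R0.6cm{
A\ar[r]^x\ar[d]^a&B\ar[r]^y\ar[d]^b&C\ar@{=}[d]\ar@{-->}[r]^\delta&\\
A'\ar[r]\ar[d]&B'\ar[r]\ar[d]&C\ar@{-->}[r]^{a_*\delta}&\\
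D\ar@{=}[r]\ar@{-->}[d]&D\ar@{-->}[d]\\
&}$$
\begin{itemize}
\item[\rm(1)] $\EE$-triangles forming the top row and the middle column of the left diagram can be completed to that commutative diagram of $\EE$-triangles, with $c^*\delta'=\delta$.
\item[\rm(2)] $\EE$-triangles forming the top row and the left column of the right diagram can be completed to that commutative diagram of $\EE$-triangles.
\end{itemize}
\end{lem}

An \emph{exact functor} is an additive functor, together with a natural transformation of the extension bifunctors, which sends $\EE$-triangles to $\EE$-triangles. An extriangulated category is \emph{triangulated} if and only if $X\to0$ is an inflation and $0\to X$ is a deflation for every $X$ \cite[Section 7]{NP}.

\subsection{Higher extensions}

We use the higher extensions of Gorsky, Nakaoka and Palu \cite[Section 3]{GNP1}, given by $\EE^1=\EE$ and the coends
$$\EE^{n+1}(X,Y)=\int^{M}\EE(M,Y)\otimes\EE^n(X,M).$$
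They agree with those used in \cite{LZZZ} when there are enough projectives and injectives. They have an associative product, written $\delta\cdot\eta$ in the order of composition, which is preserved by exact functors. Since $\B$ has finite direct sums, each element of $\EE^{n+1}$ is a single product $\delta\cdot\eta$, and also a single product $\eta'\cdot\delta'$, with $\delta,\delta'$ of degree one. An $\EE$-triangle with extension $\delta$ induces long exact sequences in both variables, whose connecting maps are the products with $\delta$ \cite[Theorem 3.5]{GNP1}.

\subsection{Presilting subcategories}

Subcategories are full, additive and closed under isomorphisms. A subcategory is \emph{thick} if it is closed under retracts and contains the third term of any $\EE$-triangle of which it contains two. A subcategory $\W$ is \emph{presilting} if it is closed under retracts and $\EE^n(\W,\W)=0$ for all $n\geq1$. It is \emph{silting} if moreover $\thick\W=\B$. Under (WIC), retracts are the same as direct summands. Silting subcategories are ordered by $\s\geq\s'$ if $\EE^n(\s,\s')=0$ for all $n\geq1$ \cite{AT}.

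Let $\Cone(\C,\D)$ consist of the cones of inflations from an object of $\C$ to an object of $\D$. Let $\CoCone(\C,\D)$ consist of the cocones of deflations from an object of $\C$ to an object of $\D$. Put $\W_0^\vee=\W_0^\wedge=\W$ and
$$\W_n^\vee=\CoCone(\W,\W_{n-1}^\vee),\qquad\W_n^\wedge=\Cone(\W_{n-1}^\wedge,\W).$$
These form increasing chains, with unions $\W^\vee$ and $\W^\wedge$. Let $\W^\perp$ consist of the $X$ with $\EE^n(\W,X)=0$ for all $n\geq1$, and define ${}^\perp\W$ dually. A pair $(\C,\D)$ of subcategories closed under retracts is a \emph{cotorsion pair} if $\EE(\C,\D)=0$ and $\B=\Cone(\D,\C)=\CoCone(\D,\C)$.

\begin{lem}[cf. {\cite[Section 4]{AT}}]\label{lem:basic}
Let $\W$ be presilting.
\begin{itemize}
\item[\rm(1)] $\W^\perp$ is closed under extensions, cones and retracts, and it contains $\W^\wedge$. Moreover $\EE^n(\W^\vee,\W^\perp)=0$ for all $n\geq1$.
\item[\rm(2)] $\W^\vee$ is closed under extensions.
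\item[\rm(3)] If $X\to Y\to U\dashrightarrow$ has $X\in\Z$, $Y\in\W^\perp$ and $U\in{}^\perp\W$, then $Y,U\in\Z$.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) follows from the long exact sequences, and (3) follows from (1) and its dual. For (2) we show by induction that $\W_n^\vee$ is closed under extensions, the case $n=0$ being clear. Take $U'\to U\to U''\dashrightarrow$ with $U',U''\in\W_n^\vee$, and inflations $U'\to W'$, $U''\to W''$ into $\W$ with cones $U_1',U_1''\in\W_{n-1}^\vee$. As $\EE(U'',W')=0$, Lemma \ref{lem:diag}(2) gives an inflation $U\to W'\oplus U''$ with cone $U_1'$. Its composite with $W'\oplus U''\to W'\oplus W''$ is an inflation whose cone is an extension of $U_1''$ by $U_1'$.
\end{proof}

\section{Silting reduction}

From now on $\W$ is an arbitrary presilting subcategory. We write $[\W]$ for the ideal of morphisms factoring through $\W$, and $\oB=\B/[\W]$. The subcategory $\Z$ is closed under extensions, and the objects of $\W$ are projective-injective in it. So $\Z/[\W]$ is extriangulated, with the same groups $\EE$, by \cite[Proposition 3.30]{NP}.

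\subsection{The localization}

Put
$$\B^+=\CoCone(\W^\perp,\W^\vee),\qquad\B^-=\Cone(\W^\wedge,{}^\perp\W).$$
Then (AP) says that $\B^+=\B^-=\B$. The aim of this subsection is the following theorem.

\begin{thm}\label{thm:loc}
The category $\B/(\thick\W)$ is additive, and $LX=0$ if and only if $X\in\thick\W$. The functor $F$ is fully faithful. Its essential image consists of the objects of $\B^+\cap\B^-$ and is closed under retracts. In particular, $F$ is an equivalence if and only if {\rm(AP)} holds.
\end{thm}

Let $\Cof$ be the class of inflations with cone in $\W^\vee$, and $\Fib$ the class of deflations with cocone in $\W^\wedge$. For the moment let $L:\B\to\LL$ denote the localization at $\Cof\cup\Fib$, and write $\ul f=Lf$. We show in Proposition \ref{prop:ker} that $\LL=\B/(\thick\W)$.

\begin{lem}\label{lem:ore}
The following statements hold.
\begin{itemize}
\item[\rm(1)] $\Cof$ contains the isomorphisms and is closed under composition.
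\item[\rm(2)] For $i:A\to A'$ in $\Cof$ and any $f:A\to B$, there are $j\in\Cof$ with the same cone as $i$ and a morphism $f'$ such that $f'i=jf$.
\item[\rm(3)] If $i\in\Cof$ and $fi\in[\W]$, then $jf\in[\W]$ for some $j\in\Cof$.
\item[\rm(4)] For $p:A\to B$ in $\Fib$ and $i:A\to A'$ in $\Cof$, there are $p'\in\Fib$ and $i'\in\Cof$ with $p'i=i'p$.
\item[\rm(5)] For $p:A\to B$ in $\Fib$ and $i:B\to C$ in $\Cof$, there are $p'\in\Fib$ and $i'\in\Cof$ with $ip=p'i'$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (1) and (4) follow from Lemmas \ref{lem:diag}(1) and \ref{lem:basic}(2). In the other parts, let $\theta$ be the extension of an $\EE$-triangle beginning with $i$, and let $c$ be its deflation, with target $U\in\W^\vee$. For (2), realize $f_*\theta$.

(3) Write $fi=vu$, where $u$ has target $W\in\W$. Since $\EE(U,W)=0$, we have $u=u'i$. Hence $f-vu'=hc$ for some $h$. There is $w:U\to W'$ in $\Cof$ with $W'\in\W$. By (2), $jh$ factors through $w$ for some $j\in\Cof$. Then $jf\in[\W]$.

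(5) Let $V\to A\xrightarrow pB\dashrightarrow$ have $V\in\W^\wedge$. Since $\EE^2(U,V)=0$, we have $\theta=p_*\theta'$ for some $\theta'$, realized by $A\xrightarrow{i'}D\to U$. Lemma \ref{lem:diag}(1) gives $V\to D\xrightarrow{p'}C'\dashrightarrow$ and $B\xrightarrow{i''}C'\to U\dra{\theta}$ with $i''p=p'i'$. Both $i$ and $i''$ realize $\theta$, so we may identify them.
\end{proof}

\begin{prop}\label{prop:calc}
The category $\LL$ and the functor $L$ are additive. Every morphism of $\LL$ has the form $\ul i^{-1}\,\ul f\,\ul p^{-1}$ with $i\in\Cof$ and $p\in\Fib$. Moreover, $\ul f=0$ if and only if $ifp\in[\W]$ for some $i\in\Cof$ and $p\in\Fib$.
\end{prop}

\begin{proof}
For $W\in\W$ the projection $X\oplus W\to X$ lies in $\Fib$, so $L$ identifies all its sections. Composing the sections $\binom10$ and $\binom1u$ with $(f\ \,v)$ gives $\ul f=\ul{f+vu}$. Thus $\LL$ is also the localization of $\oB$ at $\Cof\cup\Fib$.

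By Lemma \ref{lem:ore}(1)--(3), $\Cof$ admits a calculus of left fractions in $\oB$. By \cite[Chapter I]{GZ}, the category $\B_1=\oB[\Cof^{-1}]$ is additive, its morphisms have the form $i^{-1}f$, and $f$ vanishes in $\B_1$ exactly when $if\in[\W]$ for some $i\in\Cof$. All the assertions follow once we know that the image of $\Fib$ admits a calculus of right fractions in $\B_1$. This image contains the identities and is closed under composition. Fix $p:A\to B$ in $\Fib$.

Let $\varphi=i^{-1}f:X\to B$. Write $ip=p'i'$ by Lemma \ref{lem:ore}(5). By the dual of Lemma \ref{lem:ore}(2), $fq=p'f'$ with $q\in\Fib$. Then $\varphi q=p\circ(i'^{-1}f')$ in $\B_1$, which is the Ore condition.

Now let $\varphi=i^{-1}f:X\to A$ satisfy $p\varphi=0$ in $\B_1$. Write $p'i=i'p$ by Lemma \ref{lem:ore}(4). Then $p'f$ vanishes in $\B_1$, so $jp'f\in[\W]$ for some $j\in\Cof$. Write $jp'=p''j'$ by Lemma \ref{lem:ore}(5). The dual of Lemma \ref{lem:ore}(3) gives $q\in\Fib$ with $j'fq\in[\W]$. Hence $\varphi q=0$, which is the cancellation condition.
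\end{proof}

\begin{cor}\label{cor:hom}
For $X\in{}^\perp\W$ and $Y\in\W^\perp$, the map $\Hom_{\oB}(X,Y)\to\Hom_\LL(X,Y)$ is bijective.
\end{cor}

\begin{proof}
By Lemma \ref{lem:basic}(1) and its dual, each $p\in\Fib$ ending at $X$ has a section $s$, and each $i\in\Cof$ starting at $Y$ has a retraction $r$. So $\ul i^{-1}\ul f\,\ul p^{-1}=\ul{rfs}$. If $g:X\to Y$ satisfies $igp\in[\W]$, then $g=r(igp)s\in[\W]$.
\end{proof}

The next two results show that membership of $\B^+$ can be detected in $\LL$.

\begin{lem}\label{lem:factor}
If some $i:X\to X'$ in $\Cof$ factors through an object $Y\in\W^\perp$, then $X\in\B^+$.
\end{lem}

\begin{proof}
Let $X\xrightarrow iX'\xrightarrow cU\dashrightarrow$ have $U\in\W_n^\vee$. We use induction on $n$. Write $i=gf$ with $f:X\to Y$. Since $\EE(U,Y)=0$, we have $f=f'i$. Then $(1-gf')i=0$, so $1=gf'+hc$ for some $h$. Thus there are $s:X'\to Y\oplus U$ and $r:Y\oplus U\to X'$ with $rs=1$.

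If $n=0$, this gives $X'\in\W^\perp$, as required. Otherwise choose $w:U\to W$ in $\Cof$ with $W\in\W$ and cone in $\W_{n-1}^\vee$. Lemma \ref{lem:ore}(2) gives $jr=r'(1\oplus w)$, where $j\in\Cof$ has cone in $\W_{n-1}^\vee$. So $j=r'(1\oplus w)s$ factors through $Y\oplus W\in\W^\perp$. By induction $X'\in\B^+$, and hence $X\in\B^+$.
\end{proof}

\begin{prop}\label{prop:plus}
An object $X$ lies in $\B^+$ if and only if it is a retract in $\LL$ of an object of $\W^\perp$.
\end{prop}

\begin{proof}
The ``only if'' part is clear. Let $\alpha:X\to Y$ and $\beta:Y\to X$ satisfy $\beta\alpha=1$ in $\LL$, with $Y\in\W^\perp$. The source of a morphism in $\Fib$ ending at $Y$ lies in $\W^\perp$. After replacing $Y$ by such a source, we may assume $\beta=\ul i^{-1}\ul g$. Morphisms in $\Cof$ starting at $Y$ split, so $\alpha=\ul f\,\ul p^{-1}$ with $p:X'\to X$ in $\Fib$. Thus $\ul{ip}=\ul{gf}$.

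By Proposition \ref{prop:calc} we may assume $ip-gf\in[\W]$, after composing $i,g$ with a morphism in $\Cof$ and $p,f$ with one in $\Fib$. Adding an object of $\W$ to $Y$, we may assume $ip=gf$.

Write $ip=p'i'$ by Lemma \ref{lem:ore}(5), with $V\to D\xrightarrow{p'}X''\dra\theta$ and $V\in\W^\wedge$. Realize $g^*\theta$ by $V\to Y'\xrightarrow qY$. Then $Y'\in\W^\perp$, and there is $g':Y'\to D$ with $p'g'=gq$. Since $f^*g^*\theta=i'^*p'^*\theta=0$, we have $f=qf'$ for some $f'$. Now $p'(i'-g'f')=0$, so $i'$ factors through $Y'\oplus V\in\W^\perp$.

By Lemma \ref{lem:factor} there is $j:X'\to Y_1$ in $\Cof$ with $Y_1\in\W^\perp$. Lemma \ref{lem:ore}(4), applied to $p$ and $j$, gives $X\to Y_2$ in $\Cof$ and $Y_1\to Y_2$ in $\Fib$. Since $\W^\perp$ is closed under cones, $Y_2\in\W^\perp$.
\end{proof}

The descriptions of $\thick\W$ in the next proposition are known from \cite{AT}. Here they come out of the computation of the kernel.

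\begin{prop}\label{prop:ker}
We have
$$\ker L=\thick\W=\CoCone(\W^\wedge,\W^\vee)=\Cone(\W^\wedge,\W^\vee),$$
and $\LL=\B/(\thick\W)$. Moreover, $\W^\vee=\thick\W\cap{}^\perp\W$.
\end{prop}

\begin{proof}
The functor $L$ annihilates $\W^\vee$ and $\W^\wedge$, and hence the two subcategories on the right. Conversely, let $LX=0$. By Proposition \ref{prop:plus} and its dual, there are $X\to X^+$ in $\Cof$ with $X^+\in\W^\perp$, and $Z\to X^+$ in $\Fib$ with $Z\in{}^\perp\W$. Then $Z\in\Z$ and $LZ=0$. Corollary \ref{cor:hom} gives $1_Z\in[\W]$, so $Z\in\W$. Hence $X^+\in\W^\wedge$ and $X\in\CoCone(\W^\wedge,\W^\vee)$. Dually, $X\in\Cone(\W^\wedge,\W^\vee)$. In particular $\ker L\subseteq\thick\W$.

Let $x$ be an inflation with cone $N\in\ker L$. Choose $V\to U\to N\dashrightarrow$ with $V\in\W^\wedge$ and $U\in\W^\vee$. The dual of Lemma \ref{lem:diag}(2) gives $x=pi$ with $i\in\Cof$ and $p\in\Fib$. So $L$ inverts $x$. Dually it inverts the deflations with cocone in $\ker L$. It follows that $\ker L$ is thick. Hence $\ker L=\thick\W$ and $\LL=\B/(\thick\W)$.

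Finally, let $X\in\thick\W\cap{}^\perp\W$ and choose $X\to V\to U\dashrightarrow$ with $V\in\W^\wedge$, $U\in\W^\vee$. Then $V\in{}^\perp\W$, so a deflation $W\to V$ in $\Fib$ with $W\in\W$ splits. Thus $V\in\W$ and $X\in\W^\vee$. The other inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Only the statement on the essential image is left. By Proposition \ref{prop:plus} and its dual, a retract in $\LL$ of an object of $\Z$ lies in $\B^+\cap\B^-$. Conversely, let $X\in\B^+\cap\B^-$ and take $X\to X^+$ in $\Cof$ with $X^+\in\W^\perp$. Since $X^+\cong X$ in $\LL$, we have $X^+\in\B^-$. So there is $Z\to X^+$ in $\Fib$ with $Z\in{}^\perp\W$. Then $Z\in\Z$ and $X\cong Z$ in $\LL$.
\end{proof}

\begin{rem}
We use the localization of \cite{NOS,B}. In \cite{LZZZ} only the inflations with cone in $\thick\W$ are inverted. Under the hypotheses of that paper the two localizations coincide, by \cite[Section 3.2]{LZZZ}.
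\end{rem}

\subsection{Reduction via the subfactor category}

By Proposition \ref{prop:ker}, every silting subcategory satisfies (AP). So the next theorem contains Theorem \ref{main2}.

\begin{thm}\label{thm:bij}
Assume that $\W$ is contained in a presilting subcategory $\M$ satisfying {\rm(AP)}. Then the higher extensions between objects of $\Z$ are the same in $\B$, in $\Z$ and in $\Z/[\W]$. The map $\s\mapsto\s/[\W]$ is a bijection from the presilting subcategories of $\B$ containing $\W$ to the presilting subcategories of $\Z/[\W]$. It restricts to an isomorphism of posets $\sil_\W\B\cong\sil(\Z/[\W])$.
\end{thm}

The higher extensions of an extension-closed subcategory usually differ from the ambient ones. In \cite{LZZZ,PZ} they are compared by means of projective objects of the subcategory. Here $\Z$ need not have enough projectives, and we use the following lemma instead.

\begin{lem}\label{lem:efface}
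Under the hypothesis of Theorem \ref{thm:bij}, let $X,Y\in\Z$ and $\eta\in\EE^n(X,Y)$ with $n\geq1$. Then $d^*\eta=0$ for some deflation $d:X'\to X$ of $\Z$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=1$, realize $\eta$. Let $n\geq2$, and note that $\M^\wedge\subseteq\M^\perp\subseteq\W^\perp$ and ${}^\perp\M\subseteq{}^\perp\W$. Condition (AP) for $\M$ gives a deflation $X^-\to X$ with $X^-\in{}^\perp\M$ and cocone in $\M^\wedge$. It is a deflation of $\Z$ by the dual of Lemma \ref{lem:basic}(3). So we may assume $X\in{}^\perp\M$.

Write $\eta=\delta\cdot\eta'$, where $Y\to E\to C\dra\delta$ and $\eta'\in\EE^{n-1}(X,C)$. Choose an inflation $E\to E^+$ with $E^+\in\M^\perp$. Lemma \ref{lem:diag}(1) gives $Y\to E^+\to C'\dra{\delta'}$ and $c:C\to C'$ with $\delta=c^*\delta'$. Here $C'\in\W^\perp$, since $Y,E^+\in\W^\perp$.

Next choose $V\to C''\xrightarrow pC'\dashrightarrow$ with $V\in\M^\wedge$ and $C''\in{}^\perp\M$. Then $C''\in\Z$. As $\EE^n(X,V)=0$, we have $c_*\eta'=p_*\eta''$ for some $\eta''\in\EE^{n-1}(X,C'')$. Hence $\eta=p^*\delta'\cdot\eta''$. By induction a deflation of $\Z$ annihilates $\eta''$, and so it annihilates $\eta$.
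\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bij}]
We show by induction that $\EE^n_\Z(X,Y)\to\EE^n(X,Y)$ is bijective for all $X,Y\in\Z$. This is clear for $n=1$, so let $n\geq2$. By Lemma \ref{lem:efface} and the long exact sequence, each element of $\EE^n(X,Y)$ has the form $\eta'\cdot\delta$, where $K\xrightarrow xX'\to X\dra\delta$ lies in $\Z$ and $\eta'\in\EE^{n-1}(K,Y)$. Surjectivity follows by induction. Each element of $\EE^n_\Z(X,Y)$ also has this form, with $\eta'\in\EE_\Z^{n-1}(K,Y)$. If its image is zero, the image of $\eta'$ lies in $x^*\EE^{n-1}(X',Y)$. By induction $\eta'\in x^*\EE_\Z^{n-1}(X',Y)$, so $\eta'\cdot\delta=0$. Passing from $\Z$ to $\Z/[\W]$ does not change the coends, since $\EE_\Z$ annihilates $[\W]$ in both variables.

A retract of $Y$ in $\Z/[\W]$ is a retract in $\Z$ of some $Y\oplus W$ with $W\in\W$. So the retract-closed subcategories of $\Z/[\W]$ correspond to the retract-closed subcategories of $\Z$ containing $\W$. Thick subcategories correspond to thick ones, because the $\EE$-triangles of $\Z/[\W]$ are the images of those of $\Z$ up to isomorphism. Every presilting subcategory $\s\supseteq\W$ of $\B$ lies in $\Z$. This gives the bijection for presilting subcategories, and it respects the order. It remains to show that $\s$ generates $\B$ if and only if it generates $\Z$, as a thick subcategory.

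Suppose that $\s$ generates $\Z$. By (AP) for $\M$, each object of $\B$ lies in the thick subcategory generated by $\M$ and an object of ${}^\perp\M\cap\M^\perp$. Both are contained in $\Z$. So $\s$ generates $\B$.

Suppose that $\s$ generates $\B$, and let $X\in\Z$. Proposition \ref{prop:ker}, applied to $\s$, gives $X\to V\to U\dashrightarrow$ with $V\in\s^\wedge\subseteq\W^\perp$ and $U\in\s^\vee\subseteq{}^\perp\W$. By Lemma \ref{lem:basic}(3), $V,U\in\Z$. By the same lemma and its dual, all the $\EE$-triangles in a finite $\s$-coresolution of $U$ and in a finite $\s$-resolution of $V$ lie in $\Z$. So $\s$ generates $\Z$.
\end{proof}

\section{The extriangulated structure and the triangle equivalence}

\subsection{Extensions in the localization}

In this subsection we prove the following theorem.

\begin{thm}\label{thm:ext}
The category $\LL=\B/(\thick\W)$ has a compatible extriangulated structure if and only if {\rm(EF)} holds. In that case it has one, $(\FF,\mathfrak t)$, with the following properties.
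\begin{itemize}
\item[\rm(1)] The $\FF$-triangles are those isomorphic to images of $\EE$-triangles.
\item[\rm(2)] $\EE^n(X,Y)\to\FF^n(X,Y)$ is bijective for $X\in{}^\perp\W$, $Y\in\W^\perp$ and $n\geq1$.
\end{itemize}
\end{thm}

We first record when the hypothesis holds.

\begin{lem}\label{lem:EF}
Condition {\rm(EF)} holds in each of the following cases:
\begin{itemize}
\item[\rm(1)] $\W$ satisfies {\rm(AP)};
\item[\rm(2)] $\B$ is hereditary, that is, $\EE^2=0$;
\item[\rm(3)] $\B$ has enough projectives and injectives, and they lie in $\thick\W$. This includes every triangulated $\B$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\eta\in\EE^2(U,X)$ with $U\in\W^\vee$. In case (1), $\eta$ is annihilated by $X\to X^+$. Case (2) is trivial. In case (3), take $U'\to P\to U\dra\theta$ with $P$ projective. Then $U'\in\thick\W\cap{}^\perp\W=\W^\vee$, and $\eta=\delta\cdot\theta$ with $\delta\in\EE(U',X)$. The inflation realizing $\delta$ lies in $\Cof$ and annihilates $\eta$. The other half of (EF) is dual.
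\end{proof}

\begin{lem}\label{lem:replace}
Assume {\rm(EF)}. Let $\Delta:A\to B\to C\dra\delta$ be an $\EE$-triangle, and let $i\in\Cof$ start at one of its three terms. Then there is a morphism of $\EE$-triangles $\Delta\to\Delta'$ with all components in $\Cof$, whose component at that term is $i$. If the term is $B$, the component at $A$ can be taken to be the identity.
\end{lem}

\begin{proof}
For the terms $A$ and $B$ this is Lemma \ref{lem:diag}. Let $C\xrightarrow iC'\to U\dra\theta$ have $U\in\W^\vee$. By (EF) and the case of the term $A$, we may assume $\delta\cdot\theta=0$. Then $\delta=i^*\delta'$ for some $\delta'$, realized by $\Delta':A\to B'\to C'$. Apply the dual of Lemma \ref{lem:diag}(1) to the deflations $B'\to C'\to U$. It gives a morphism $(1,b,i)$ from a realization of $i^*\delta'=\delta$ to $\Delta'$, where $b$ is an inflation with cone $U$.
\end{proof}

Let $\KK(X,Y)$ consist of the $\delta\in\EE(X,Y)$ such that $i_*p^*\delta=0$ for some $i\in\Cof$ and $p\in\Fib$. By Lemma \ref{lem:ore}(1), (2) and their duals, $\KK$ is an additive subbifunctor of $\EE$. It contains $\EE(\W^\vee,-)$ and $\EE(-,\W^\wedge)$, because an extension is annihilated by the inflation and by the deflation that realize it. Hence $\EE/\KK$ is a bifunctor on $\oB$. Put
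$$\FF(X,Y)=\varinjlim\,(\EE/\KK)(X',Y'),$$
where the colimit runs over $X'\to X$ in $\Fib$ and $Y\to Y'$ in $\Cof$, viewed in $\oB$.

Since $\Fib$ and $\Cof$ admit a right and a left calculus of fractions in $\oB$, this colimit is filtered. It defines a biadditive functor which inverts $\Fib$ in the first variable and $\Cof$ in the second. The natural map $\mu:\EE\to\FF$ has kernel $\KK$, and every element of $\FF(X,Y)$ has the form
\begin{equation}\label{eq:rep}
(i_*)^{-1}(p^*)^{-1}\mu(\delta)\qquad\text{with }i\in\Cof,\ p\in\Fib.
\end{equation}

\begin{lem}\label{lem:descend}
If {\rm(EF)} holds, then $\FF$ induces a biadditive functor on $\LL^{\rm op}\times\LL$.
\end{lem}

\begin{proof}
By duality it suffices to show that $q_*:\FF(X,A)\to\FF(X,B)$ is bijective for $q:A\to B$ in $\Fib$.

Take an element \eqref{eq:rep} of $\FF(X,B)$, and write $iq=q'i'$ by Lemma \ref{lem:ore}(5). The obstruction to lifting $\delta$ along $q'$ lies in $\EE^2(X',V)$ with $V\in\W^\wedge$. By (EF) there are $p_1\in\Fib$ and $\delta'$ with $p_1^*\delta=q'_*\delta'$. The given element is then the image of $(i'_*)^{-1}((pp_1)^*)^{-1}\mu(\delta')$.

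Now take an element \eqref{eq:rep} of $\FF(X,A)$ annihilated by $q_*$. Write $q'i=i'q$ by Lemma \ref{lem:ore}(4). Then $q'_*\delta\in\KK$, so $j_*p_1^*q'_*\delta=0$ for some $j\in\Cof$ and $p_1\in\Fib$. Write $jq'=q''j'$ by Lemma \ref{lem:ore}(5). Then $j'_*p_1^*\delta$ is annihilated by $q''_*$, so it comes from $\EE(-,\W^\wedge)\subseteq\KK$. Hence $\mu(\delta)=0$.
\end{proof}

For an $\EE$-triangle $\Delta$ with extension $\delta$, let $L\Delta$ be its image in $\LL$ together with $\mu(\delta)$. An \emph{$\FF$-triangle} is a sequence in $\LL$, together with an $\FF$-extension, which is isomorphic to some $L\Delta$.

\begin{prop}\label{prop:axioms}
If {\rm(EF)} holds, then the $\FF$-triangles define a compatible extriangulated structure on $\LL$.
\end{prop}

\begin{proof}
Consider two $\EE$-triangles
$$\Delta:A\xrightarrow xB\xrightarrow yC\dra\delta,\qquad\Delta':A'\xrightarrow{x'}B'\xrightarrow{y'}C'\dra{\delta'}.$$
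To \emph{refine} them means to replace $\Delta$ by the source of a morphism $\Delta_1\to\Delta$ with components in $\Fib$, and $\Delta'$ by the target of a morphism $\Delta'\to\Delta_1'$ with components in $\Cof$. Morphisms from terms of $\Delta$ to terms of $\Delta'$ are composed with these components. Refining does not change $L\Delta$ and $L\Delta'$ up to isomorphism. By Lemma \ref{lem:replace}, its dual and Proposition \ref{prop:calc}, we can arrange each of the following by refining, and each persists under further refinement:
\begin{itemize}
\item[(a)] a given morphism of $\LL$ from a term of $\Delta$ to a term of $\Delta'$ comes from $\B$;
\item[(b)] a given morphism of $\B$ between such terms, if annihilated by $L$, lies in $[\W]$;
\item[(c)] a given element of $\KK(C,A')$ is zero.
\end{itemize}

\emph{Step 1: morphisms of extensions are realized.} Let $\alpha:A\to A'$ and $\gamma:C\to C'$ in $\LL$ satisfy $\alpha_*\mu(\delta)=\gamma^*\mu(\delta')$. By (a) we may assume $\alpha=\ul a$ and $\gamma=\ul c$. Then $a_*\delta-c^*\delta'\in\KK$, and by (c) we may assume that it is zero. A morphism $(a,b,c):\Delta\to\Delta'$ now gives a morphism $(\alpha,\ul b,\gamma)$ of $\FF$-triangles.

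\emph{Step 2: {\rm(ET3)}.} Let $\alpha:A\to A'$ and $\beta:B\to B'$ satisfy $\beta\ul x=\ul x'\alpha$. By (a) and (b) we may assume that $\alpha=\ul a$, $\beta=\ul b$ and $bx-x'a=vu$, where $u:A\to W$ and $W\in\W$. The extension $u_*\delta\in\EE(C,W)$ is annihilated by a morphism in $\Fib$ ending at $C$. After refining $\Delta$ along it we have $u_*\delta=0$, so $u=u'x$. Replace $b$ by $b-vu'$. This does not change $\beta$, and now $bx=x'a$. So (ET3) in $\B$ applies. Axiom (ET3)$^{\rm op}$ is dual.

\emph{Step 3: {\rm(ET2)}.} By \eqref{eq:rep}, every $\FF$-extension belongs to an $\FF$-triangle. Suppose that two $\FF$-triangles have the same extension, and let $A\xrightarrow\varphi B\xrightarrow\psi C$ be the first. Step 1 gives morphisms $(1,\beta,1)$ and $(1,\beta',1)$ between them in the two directions. The endomorphism $e=1-\beta'\beta$ satisfies $e\varphi=0$ and $\psi e=0$. Step 2, applied with target $0\to B\xrightarrow1B$, gives $e=h\psi$. Thus $e^2=0$, and $\beta'\beta$ is invertible. So is $\beta\beta'$ by symmetry, and the two sequences are equivalent. Hence the $\FF$-triangles define a realization $\mathfrak t$. It is additive because $L$ preserves split $\EE$-triangles and direct sums.

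\emph{Step 4: {\rm(ET4)}.} Take two $\FF$-triangles such that the middle term of the first is the first term of the second. We may assume that the first is $L\Delta$. Write the extension of the second in the form \eqref{eq:rep}, with $i:B\to B_1$ in $\Cof$. By Lemma \ref{lem:replace} we can replace $\Delta$ by an $\EE$-triangle with middle term $B_1$. So the given pair is isomorphic to the image of a pair of $\EE$-triangles to which (ET4) applies in $\B$. The image of the resulting diagram under $L$ and $\mu$ has all the required properties. Axiom (ET4)$^{\rm op}$ is dual.

By construction $(L,\mu)$ is exact. If $\delta$ is realized by $x$ and $y$, then the element \eqref{eq:rep} is annihilated by the deflation $py$ and by the inflation $xi$. So the structure is compatible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Assume (EF). In view of Proposition \ref{prop:axioms}, only (2) needs proof. Fix $X\in{}^\perp\W$. We prove the following for all $Y\in\B$, by induction on $n$.
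\begin{itemize}
\item[(i)] For each $\xi\in\FF^n(X,Y)$ there is $i\in\Cof$ such that $\ul i_*\xi$ is in the image of $\mu$.
\item[(ii)] If $\eta\in\EE^n(X,Y)$ and $\mu(\eta)=0$, then $i_*\eta=0$ for some $i\in\Cof$.
\end{itemize}
These imply (2), since $i$ splits when $Y\in\W^\perp$. They hold for $n=1$, since morphisms in $\Fib$ ending at $X$ split. Assume them for $n$. To prove them for $n+1$ we are free to push $\xi$ and $\eta$ forward along morphisms in $\Cof$.

For (i), by \eqref{eq:rep} we may assume $\xi=\mu(\delta)\cdot\xi'$, where $\Delta:Y\to B\xrightarrow yC\dra\delta$ and $\xi'\in\FF^n(X,C)$. For a morphism $(a,b,c):\Delta\to\Delta'$ as in Lemma \ref{lem:replace} we have $\ul a_*\xi=\mu(\delta')\cdot\ul c_*\xi'$. By induction we can choose $c$ so that $\ul c_*\xi'$ is in the image of $\mu$.

For (ii), write $\eta=\delta\cdot\eta'$ with $\Delta$ as above. The long exact sequence in $\LL$ gives $\mu(\eta')=\ul y_*\zeta$ with $\zeta\in\FF^n(X,B)$. By (i) and Lemma \ref{lem:replace} at $B$, we may assume $\zeta=\mu(\eta'')$. By (ii) for $n$ and Lemma \ref{lem:replace} at $C$, we may then assume $\eta'=y_*\eta''$. Thus $\eta=0$.

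Conversely, suppose that $\LL$ has some compatible structure, with exact functor $(L,\nu)$. Let $\eta\in\EE^2(U,A)$ with $U\in\W^\vee$. Write $\eta=\delta\cdot\theta$, where $C\xrightarrow jC'\to U\dra\theta$. As $\ul j$ is invertible, $\nu(\delta)=\ul j^*\xi$ for some $\xi$. Choose a deflation $d:D\to C'$ with $\ul d^*\xi=0$. The dual of Lemma \ref{lem:diag}(1) gives a morphism $(d_1,d,1)$ from an $\EE$-triangle $C_1\to D\to U\dra{\theta_1}$ to that of $\theta$. Then $\eta=d_1^*\delta\cdot\theta_1$ and $\nu(d_1^*\delta)=0$. So we may assume $\nu(\delta)=0$.

Let $x:A\to B$ be the inflation realizing $\delta$. Then $x_*\eta=0$, and $\ul x$ has a left inverse $\ul i^{-1}\ul r\,\ul p^{-1}$. By the dual of Lemma \ref{lem:ore}(2), $xq=px_1$ with $q\in\Fib$. Hence $\ul{iq}=\ul{rx_1}$. By Proposition \ref{prop:calc} we may assume $iq-rx_1\in[\W]$, after composing $i,r$ with a morphism in $\Cof$ and $q,x_1$ with one in $\Fib$.

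The functor $\EE^2(U,-)$ annihilates $[\W]$ and inverts $\Fib$, by Lemma \ref{lem:basic}(1). So $\eta=q_*\eta_1$ for some $\eta_1$, and $p_*x_{1*}\eta_1=x_*\eta=0$ forces $x_{1*}\eta_1=0$. Therefore $i_*\eta=r_*x_{1*}\eta_1=0$. This is the first half of (EF), and the second is dual.
\end{proof}

From now on, under (EF), $\LL$ carries the structure just constructed. An exact functor on $\B$ that annihilates $\W$ inverts $\Cof\cup\Fib$, and its action on extensions passes to the colimit $\FF$. So it factors uniquely through $L$ as an exact functor. In case (3) of Lemma \ref{lem:EF} the category $\LL$ is triangulated, and for triangulated $\B$ it is the Verdier quotient.

Recall from \cite{GNP2} that $\B$ is \emph{$0$-Auslander} if every object is the cone of an inflation between projectives, and every projective has an inflation into a projective-injective object.

\begin{cor}\label{cor:0Aus}
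If $\B$ is $0$-Auslander, then so is $\B/(\thick\W)$, for every presilting subcategory $\W$.
\end{cor}

\begin{proof}
Here $\EE^2=0$, so (EF) holds. By compatibility, $L$ preserves projectives and injectives. So every $X\in\LL$ is the cone of an inflation $LP_1\to LP_0$ with $P_0,P_1$ projective in $\B$. If $X$ is projective, this $\FF$-triangle splits and gives an inflation $X\to LP_0$. Compose it with the image of an inflation from $P_0$ into a projective-injective object.
\end{proof}

\subsection{The triangle equivalence and the silting correspondence}

Under (EF), Theorem \ref{thm:ext}(2) shows that $F$ is exact and bijective on extension groups. So its essential image is closed under extensions. With Theorem \ref{thm:loc} and Lemma \ref{lem:EF}(1), this proves Theorem \ref{main1}(3).

\begin{thm}\label{thm:CP}
Condition {\rm(CP)} holds if and only if $F$ is an equivalence and $\Z/[\W]$ is triangulated.
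\end{thm}

\begin{proof}
Clearly (CP) implies (AP), so by Theorem \ref{thm:loc} we may assume (AP). The category $\Z/[\W]$ is triangulated exactly when each $Z\in\Z$ admits $\EE$-triangles $Z'\to W\to Z\dashrightarrow$ and $Z\to W'\to Z''\dashrightarrow$ in $\Z$ with $W,W'\in\W$.

Assume (CP). As in \cite{LZZZ}, take $Y\to U\to Z\dashrightarrow$ with $Y\in\W^\perp$ and $U\in\W^\vee$. By the dual of Lemma \ref{lem:basic}(3), $Y,U\in\Z$. A morphism in $\Cof$ from $U$ to an object of $\W$ therefore splits, so $U\in\W$. The second $\EE$-triangle is obtained dually.

Conversely, assume that these $\EE$-triangles exist, and let $X\in\B$. By (AP) there are $X\to X^+\to U\dashrightarrow$ and $V\to Z\to X^+\dashrightarrow$ with $X^+\in\W^\perp$, $U\in\W^\vee$, $V\in\W^\wedge$ and $Z\in\Z$. Choose $Z'\to W\to Z\dashrightarrow$ as above. The cocone $Y$ of the composite deflation $W\to X^+$ is an extension of $V$ by $Z'$, so $Y\in\W^\perp$. The dual of Lemma \ref{lem:diag}(1) gives $U'\to W\to U\dashrightarrow$ and $Y\to U'\to X\dashrightarrow$. Here $U'\in\W^\vee$. By Proposition \ref{prop:ker}, $\W^\vee$ is closed under retracts. So $(\W^\vee,\W^\perp)$ is a cotorsion pair, and dually so is $({}^\perp\W,\W^\wedge)$.
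\end{proof}

Let $\mathcal P$ and $\mathcal I$ be the subcategories of projective and of injective objects of $\B$.

\begin{thm}\label{thm:siltL}
Assume {\rm(EF)}. Then $L$ induces an embedding of posets $\Phi:\sil_\W\B\to\sil\LL$. Its image consists of the silting subcategories contained in the essential image of $F$. Moreover:
\begin{itemize}
\item[\rm(1)] if $\LL$ is triangulated and $\sil\LL\neq\emptyset$, then $\Phi$ is bijective if and only if {\rm(CP)} holds;
\item[\rm(2)] if $\B=\mathcal P^\wedge=\mathcal I^\vee$, then $\Phi$ is bijective if and only if {\rm(AP)} holds.
\end{itemize}
\end{thm}

\begin{proof}
Let $\mathcal G$ be the essential image of $F$. By Theorems \ref{thm:loc} and \ref{thm:ext}(2), the presilting subcategories $\s\supseteq\W$ of $\B$ correspond bijectively to the presilting subcategories $L\s$ of $\LL$ contained in $\mathcal G$, compatibly with the order. If $\s$ generates $\B$, then $L\s$ generates $\LL$, because $L$ is exact and bijective on objects.

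For the converse, apply Theorem \ref{thm:loc} to $\s$. It shows that $\thick\s$ is the kernel of $\B\to\B/(\thick\s)$, and this functor factors through $L$. So the objects of $\thick\s$ form a subcategory of $\LL$ closed under isomorphisms and retracts. It is thick by Theorem \ref{thm:ext}(1). Hence $\s$ generates $\B$ if $L\s$ generates $\LL$. This proves the first two assertions. In particular, $\Phi$ is bijective under (AP), and so under (CP).

(1) Suppose that $\Phi$ is bijective. Then $\mathcal G$ contains all the shifts of a silting subcategory of $\LL$. It is closed under extensions and retracts, so $\mathcal G=\LL$. Now apply Theorem \ref{thm:CP}.

(2) The projective objects of $\LL$ include $L\mathcal P$, so they form a silting subcategory. If $\Phi$ is bijective, it follows that $\mathcal P\subseteq\B^+$. We claim that $\B^+$ is closed under cones. Let $A\to B\to C\dashrightarrow$ have $A,B\in\B^+$. By Lemma \ref{lem:replace} and Proposition \ref{prop:plus}, we may assume first that $A\in\W^\perp$, and then also that $B\in\W^\perp$. Then $C\in\W^\perp$, which proves the claim. Hence $\B=\mathcal P^\wedge\subseteq\B^+$, and dually $\B=\B^-$.
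\end{proof}

\section{Examples and tilting modules}

Let $k$ be a field. For a bound quiver algebra we write $S_v$ and $P_v$ for the simple and the indecomposable projective module at a vertex $v$. In the first example Theorem \ref{main2} applies, but the localization is not extriangulated.

\begin{exm}\label{ex1}
Let $\Lambda$ be the algebra with radical square zero of the quiver $1\to2\rightrightarrows3$. It has global dimension two, and there are exact sequences
$$0\to S_3^2\to P_2\to S_2\to0,\qquad0\to S_2\to P_1\to S_1\to0.$$
Let $\B=\md\Lambda$ and $\W=\add(P_1\oplus P_2)$. Then $\W$ is contained in the silting subcategory $\add\Lambda$. We claim that no extriangulated structure on $\LL$ makes $L$ exact.

The module $P_1$ is injective, $\End P_2=k$, and $S_3$ is not a composition factor of $P_1$. So every monomorphism between objects of $\W$ splits, and $\W^\wedge=\W=\W^\vee$. Since $\Hom(S_2,P_2)=0$, we have $\Ext^1(S_1,\W)=0$. Hence all morphisms in $\Fib$ ending at $S_1$ split, as do all morphisms in $\Cof$. By Proposition \ref{prop:calc}, $\End_\LL(S_1)$ is a quotient of $k$. On the other hand, $S_3=P_3$ lies in $\Z$ but not in $\W$. So $\End_\LL(S_3^2)=M_2(k)$ by Corollary \ref{cor:hom}.

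In any extriangulated category, a triangle $A\to0\to C\dra\xi$ gives a ring isomorphism $\End A\cong\End C$, defined by $a_*\xi=c^*\xi$. If $L$ were exact, the two sequences above would give $M_2(k)\cong\End_\LL(S_2)\cong\End_\LL(S_1)$. This is impossible, as the last ring is commutative.

Nevertheless $\sil_\W\B\cong\sil(\Z/[\W])$. The indecomposable $\Lambda$-modules are $S_1$, $P_1$ and the indecomposable Kronecker modules on the vertices $2,3$. Among them, $\Z$ contains exactly $P_1$, $P_2$, $S_3$ and the module $Y$ with dimension vector $(0,2,3)$. There is an exact sequence $0\to S_3\to P_2^2\to Y\to0$. So $\Z/[\W]$ has the two silting subcategories $\add S_3$ and $\add Y$, corresponding to the two complements of $P_1\oplus P_2$.
\end{exm}

\begin{exm}\label{ex2}
Let $\Lambda=k[x,y]/(x,y)^2$ and $\W=\add\Lambda$. The syzygy of a non-projective module is nonzero and semisimple, and $\Ext^n(k,\Lambda)\neq0$ for all $n\geq1$.

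In $\B=\md\Lambda$ we get $\Z=\W$ and $\thick\W\neq\B$. So $\sil_\W\B$ is empty, whereas the zero category $\Z/[\W]$ has one silting subcategory. Thus the hypothesis of Theorem \ref{main2} cannot be omitted.

In $\B=\mathrm D^b(\md\Lambda)$ condition (EF) holds. But (AP) fails, because an object $X\in\B^-$ satisfies $\EE^n(X,\Lambda)=0$ for $n\gg0$. Also, $\W=0$ satisfies (AP) in every $\B$, and satisfies (CP) only if $\B$ is triangulated. So the three conditions are distinct.
\end{exm}

\begin{exm}\label{ex3}
Let $\Lambda$ be the algebra with radical square zero of the quiver $1\to2\to3$, and let $\W=\add S_1\subseteq\md\Lambda$. Then $\LL$ is a Serre quotient, so it is abelian and $L$ is exact. However, $\Ext^1(S_1,S_3)=0$ and $\Ext^2(S_1,S_3)\neq0$, so (EF) fails. Thus the word ``compatible'' in Theorem \ref{main1}(2) cannot be weakened to the exactness of $L$.
\end{exm}

Finally, we obtain a converse to the application to Gorenstein algebras in \cite{LZZZ}.

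\begin{cor}
Let $A$ be a finite dimensional $k$-algebra and $T$ an $n$-tilting $A$-module. The functor
$$({}^\perp T\cap T^\perp)/[T]\longrightarrow\md A/(\thick T)$$
is fully faithful. It is an equivalence if and only if $A$ is Gorenstein.
\end{cor}

\begin{proof}
By Theorem \ref{thm:loc}, we have to show that $\add T$ satisfies (AP) exactly when $A$ is Gorenstein. By \cite[Proposition 1.4]{LZZZ}, $A$ is Gorenstein if and only if it has a module that is both tilting and cotilting, and then every tilting module satisfies (CP).

Assume (AP). Then ${}^\perp T$ is a contravariantly finite resolving subcategory, and every module has a finite resolution by it. By \cite[Theorem 5.5]{AR}, there is a cotilting module $C$ with $\add C={}^\perp T\cap({}^\perp T)^\perp$. This subcategory contains $T$. Both $T$ and $C$ have as many non-isomorphic indecomposable summands as $A$ \cite{M}. So $\add T=\add C$, and $A$ is Gorenstein.
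\end{proof}

\begin{thebibliography}{LZZZ}
\bibitem[AI]{AI} T. Aihara, O. Iyama. Silting mutation in triangulated categories. J. Lond. Math. Soc. 85 (2012), 633--668.
\bibitem[AR]{AR} M. Auslander, I. Reiten. Applications of contravariantly finite subcategories. Adv. Math. 86 (1991), 111--152.
\bibitem[AT]{AT} T. Adachi, M. Tsukamoto. Hereditary cotorsion pairs and silting subcategories in extriangulated categories. J. Algebra 594 (2022), 109--137.
\bibitem[B]{B} E. D. B{\o}rve. Silting reduction and picture categories of $0$-Auslander extriangulated categories. arXiv:2405.00593.
\bibitem[DHKS]{DHKS} W. G. Dwyer, P. S. Hirschhorn, D. M. Kan, J. H. Smith. Homotopy limit functors on model categories and homotopical categories. Math. Surveys Monogr. 113, Amer. Math. Soc., 2004.
\bibitem[GNP1]{GNP1} M. Gorsky, H. Nakaoka, Y. Palu. Positive and negative extensions in extriangulated categories. arXiv:2103.12482.
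\bibitem[GNP2]{GNP2} M. Gorsky, H. Nakaoka, Y. Palu. Hereditary extriangulated categories: silting objects, mutation, negative extensions. arXiv:2303.07134.
\bibitem[GZ]{GZ} P. Gabriel, M. Zisman. Calculus of fractions and homotopy theory. Springer, 1967.
\bibitem[IY]{IY} O. Iyama, D. Yang. Silting reduction and Calabi--Yau reduction of triangulated categories. Trans. Amer. Math. Soc. 370 (2018), 7861--7898.
\bibitem[KV]{KV} B. Keller, D. Vossieck. Aisles in derived categories. Bull. Soc. Math. Belg. S\'er. A 40 (1988), 239--253.
\bibitem[LZ]{LZ} Y. Liu, P. Zhou. Extriangulated ideal quotients and Gabriel--Zisman localizations. arXiv:2208.04536.
\bibitem[LZZZ]{LZZZ} Y. Liu, P. Zhou, Y. Zhou, B. Zhu. Silting reduction in extriangulated categories. arXiv:2108.07964.
\bibitem[M]{M} Y. Miyashita. Tilting modules of finite projective dimension. Math. Z. 193 (1986), 113--146.
\bibitem[NOS]{NOS} H. Nakaoka, Y. Ogawa, A. Sakai. Localization of extriangulated categories. J. Algebra 611 (2022), 341--398.
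\bibitem[NP]{NP} H. Nakaoka, Y. Palu. Extriangulated categories, Hovey twin cotorsion pairs and model structures. Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), 117--193.
\bibitem[PZ]{PZ} J. Pan, B. Zhu. Silting interval reduction and $0$-Auslander extriangulated categories. arXiv:2401.13513.
\end{thebibliography}

\end{document}
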